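\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\h}{\mathbb{H}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\wG}{\widehat{\Gamma}}

\begin{document}

\title[Hidden Symmetries of 2-Bridge Link Complements]{Hidden Symmetries of 2-Bridge Link Complements Without Triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short algebraic proof of the theorem of Millichap and Worden that non-arithmetic hyperbolic $2$-bridge link complements have no hidden symmetries of either orientation. The same argument recovers their classification of these manifolds up to commensurability. The canonical triangulation is not used. Its role is taken by one congruence modulo $2$ and by the dihedral quotient of the link group.
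\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Two lattices in $\mathrm{Isom}(\h^3)$ are \textit{commensurable} if their intersection has finite index in both. Let $M=\h^3/\Gamma$ be a hyperbolic $3$-manifold of finite volume. The \textit{commensurator} $C(\Gamma)$ consists of the isometries $g$ for which $g\Gamma g^{-1}$ is commensurable with $\Gamma$. It contains the normalizer $N(\Gamma)$, and the elements of $C(\Gamma)\setminus N(\Gamma)$ are the \textit{hidden symmetries} of $M$. We write $C^+(\Gamma)$ and $N^+(\Gamma)$ for the orientation-preserving subgroups. Throughout, knots count as links.

Reid--Walsh \cite{ReWa} proved that $C^+(\Gamma)=N^+(\Gamma)$ for non-arithmetic hyperbolic $2$-bridge knots. Millichap--Worden \cite{MiWo} extended this to links and to both orientations.

\begin{thm}[Millichap--Worden]
\label{thm:main1}
Let $M=\h^3/\Gamma$ be the complement of a non-arithmetic hyperbolic $2$-bridge link. Then $C(\Gamma)=N(\Gamma)$. That is, $M$ has no hidden symmetries, whether orientation-preserving or orientation-reversing.
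\end{thm}

Their proof follows the method of Goodman--Heard--Hodgson \cite{GoHeHo}. It starts from Gu\'eritaud's theorem \cite{Gu} that the Sakuma--Weeks triangulation \cite{SaWe} is canonical. It then finds all automorphisms of the lifted cusp triangulation that preserve edge valences, and matches them with symmetries of the link. A further study of the quotient cusp cellulations gives their second theorem.

\begin{thm}[Millichap--Worden]
\label{thm:main2}
Two non-isometric hyperbolic $2$-bridge link complements have a common finite cover if and only if they are the complements of the figure-eight knot and the link $6^2_2$.
\end{thm}

Here we obtain both theorems from one statement. Call a torsion-free lattice $\Gamma<\mathrm{PSL}_2(\C)$ a \textit{$2$-bridge group} if $\h^3/\Gamma$ is homeomorphic to a $2$-bridge link complement.

\begin{thm}
\label{thm:equal}
If $\Gamma$ and $\Gamma'$ are commensurable non-arithmetic $2$-bridge groups, then $\Gamma=\Gamma'$.
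\end{thm}

The proof has two steps. The group $\Gamma$ is generated by two parabolics, whose only parameter is an algebraic integer $\omega$. We first show that if a rotation of order greater than $2$ in $C^+(\Gamma)$ fixes a cusp point, then the ring $\Z[\omega]/2\Z[\omega]$ has at most four elements. This makes $\omega$ quadratic and $\Gamma$ arithmetic. The calculation takes one page and settles the orientation-preserving case, for knots and links at once. In the second step, we let the meridians of $\Gamma'$ act on the dihedral quotient of $\Gamma$. This forces them into $\Gamma$, except possibly for twisted Whitehead links, where a trace calculation again makes $\omega$ quadratic.

Beyond textbook facts on $2$-bridge links, the proof of Theorem \ref{thm:equal} quotes two results: Margulis's theorem on commensurators, and the classical computation of the symmetry group of a $2$-bridge link. Both are also inputs to \cite{MiWo}. The second is not needed in the orientation-preserving case.

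Several ideas come from earlier work. The reduction to rotations at a cusp is due, for knots, to Neumann--Reid \cite[Proposition 9.1]{NeRe}. Reducing $2$-bridge groups modulo $2$ goes back to Riley \cite{Ri}. Reid--Walsh excluded rotations of order $4$ using his theorem that, for knots, the polynomial satisfied by $\omega$ has no repeated factor modulo $2$. Our congruence needs no such information and also excludes order $6$. Reid--Walsh also compare two knot groups inside their common normalizer by killing squares of meridians \cite[Section 3]{ReWa}. Finally, Lemma \ref{lem:whitehead}(a) is in the spirit of Aimi--Lee--Sakai--Sakuma \cite{ALSS}, who identify parabolic generating pairs using the homology of the double branched cover.

The paper is arranged as follows. Section \ref{sec:background} fixes notation. Section \ref{sec:cusp} contains the calculation modulo $2$, and Section \ref{sec:sym} describes the action on the dihedral quotient. Theorems \ref{thm:equal} and \ref{thm:main1} are proved in Section \ref{sec:hidden}, and Theorem \ref{thm:main2} in Section \ref{sec:comm}.


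\section{Background on $2$-bridge groups}
\label{sec:background}

Let $K=K(p,q)$ be a hyperbolic $2$-bridge link, where $p$ and $q$ are coprime, and let $M=\s^3\setminus K=\h^3/\Gamma$. We use the following standard facts; see \cite[Chapter 12]{BuZi}.

\begin{itemize}
\item $K$ is a knot if $p$ is odd, and has two components if $p$ is even. Since $K$ is not a torus link, $q\not\equiv\pm1\pmod p$. In particular $p\ge5$.
\item Up to mirror image, $K$ depends only on $p$ and $\pm q \bmod p$. So we may assume that $q$ is odd, that $0<q<p$, and that $q<p/2$ if $p$ is even.
\item Put $\epsilon_i=(-1)^{\lfloor iq/p\rfloor}$, and let $w=B^{\epsilon_1}A^{\epsilon_2}B^{\epsilon_3}\cdots$ be the alternating word with $p-1$ letters. Then $\Gamma$ is generated by two meridians $A$ and $B$, with the single relation
\begin{equation}
\label{eq:relation}
Aw=wB\quad(p\text{ odd}),\qquad Aw=wA\quad(p\text{ even}).
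\end{equation}
If $p$ is even, $A$ and $B$ belong to different components.
\item The double branched cover of $K$ is the lens space $L(p,q)$. The upper and lower tunnels of $K$ lift to the cores of its two Heegaard solid tori. Each core generates $\pi_1L(p,q)\cong\Z/p$, and one is $\pm q$ times the other.
\end{itemize}

We write $T_s$ for the translation $z\mapsto z+s$. The meridians $A$ and $B$ are parabolics with distinct fixed points. So in a suitable \textit{standard coordinate} on $\partial\h^3$,
\[
A=T_1=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
B=\begin{pmatrix}1&0\\ \omega&1\end{pmatrix}.
\]

\begin{lemma}[compare \cite{Ri}]
\label{lem:integer}
The number $\omega$ is an algebraic integer. If its degree is at most $2$, then $\Gamma$ is arithmetic.
\end{lemma}

\begin{proof}
By \eqref{eq:relation}, $w(0)=\infty$ if $p$ is odd, and $w(\infty)=\infty$ if $p$ is even. So the lower right entry of $w$ vanishes in the first case, and the lower left entry in the second. With $F=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$ we have $B^{\pm1}=I\pm\omega F$ and $FA^{\pm1}F=\pm F$. Hence, as a polynomial in $\omega$, the matrix $w$ has leading coefficient $\pm FA^{\epsilon_{p-1}}$ in the first case and $\pm F$ in the second. The vanishing entry is therefore an integer polynomial in $\omega$ with leading coefficient $\pm1$.

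Since $\Gamma$ is a lattice, $\omega$ is not real. So if its degree is at most $2$, then $\Gamma$ is a lattice contained in a Bianchi group, and is arithmetic.
\end{proof}

Consider the commuting involutions
\[
S(z)=\frac{1}{\omega z},\qquad J(z)=-z.
\]
Conjugation by $S$ exchanges $A$ and $B$, and conjugation by $J$ inverts both. Put $\wG=\langle\Gamma,S,J\rangle\le N^+(\Gamma)$. As $\Gamma$ is torsion-free, $\wG/\Gamma\cong(\Z/2)^2$. The \textit{meridians} of $\Gamma$ are the $\Gamma$-conjugates of $A^{\pm1}$ and $B^{\pm1}$, or equivalently the $\wG$-conjugates of $A$.

The \textit{cusp points} of $\Gamma$ are the fixed points of its parabolic elements. They form the set $\Gamma\cdot\infty\cup\Gamma\cdot0$, with one $\Gamma$-orbit for each component of $K$. The group $\langle A,S\rangle$ contains $\Gamma$ and exchanges $0$ and $\infty$, so it is transitive on cusp points.

In Sections \ref{sec:cusp}--\ref{sec:hidden} we assume that $\Gamma$ is non-arithmetic, and we put $G=C^+(\Gamma)$. Margulis's theorem \cite{Mar} says that $G$ is then discrete and contains $\Gamma$ with finite index. In particular, $G$ permutes the cusp points.


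\section{Cusp rotations of $2$-bridge link complements}
\label{sec:cusp}

Let $R=\Z[\omega]$. By Lemma \ref{lem:integer}, its additive group is free of rank $\deg\omega$. For $a,b,c\in\C$, put
\[
[a,b,c]=\begin{pmatrix}\omega a&b\\ \omega c&-\omega a\end{pmatrix},
\qquad \phi[a,b,c]=\omega a+b+c,
\]
and let $E=A-I=[0,1,0]$. M\"obius transformations act on these matrices by conjugation, and multiplying out gives
\begin{equation}
\label{eq:conj}
\begin{aligned}
S\,[a,b,c]\,S^{-1}&=[-a,\ c,\ b],\\
T_s\,[a,b,c]\,T_s^{-1}&=[a+sc,\ b-2s\omega a-s^2\omega c,\ c].
\end{aligned}
\end{equation}

\begin{lemma}
\label{lem:congruence}
If $h\in\langle A,S\rangle$, then the three coordinates of $hEh^{-1}$ lie in $R$, and $\phi(hEh^{-1})\in1+2R$.
\end{lemma}

\begin{proof}
Both claims hold for $h=1$. By \eqref{eq:conj}, conjugation by $S$ or $T_{\pm1}$ keeps the coordinates in $R$. Conjugation by $S$ changes $\phi$ by $-2\omega a$. Conjugation by $T_s$ changes it by $-2s\omega a+(s-s^2)\omega c$, and $s-s^2$ is even for $s=\pm1$.
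\end{proof}

\begin{thm}
\label{thm:cusp}
Every element of $G$ that fixes $\infty$ has the form $z\mapsto\pm z+s$.
\end{thm}

\begin{proof}
The stabilizer $G_\infty$ contains a lattice of translations with finite index. So it consists of maps $z\mapsto\xi z+s$, where $\xi$ ranges over a cyclic group of order $1$, $2$, $3$, $4$ or $6$. This order is even because $J\in G_\infty$. If the theorem fails, the cyclic group is therefore generated by $\zeta=e^{\pi i/3}$ or by $\zeta=i$. Conjugating $A$ within $G_\infty$ then shows that $T_\zeta\in G$.

Since $\langle A,S\rangle$ is transitive on cusp points, we can write $T_\zeta S=hg$, with $h\in\langle A,S\rangle$ and $g\in G_\infty$. Say $g(z)=\xi z+s$, so that $\xi$ is a power of $\zeta$ and $gEg^{-1}=\xi E$. Conjugating $E$ by $T_\zeta S=hg$ gives
\[
[\zeta,\ -\zeta^2\omega,\ 1]=\xi\cdot hEh^{-1}.
\]
Now apply Lemma \ref{lem:congruence}. The third coordinate shows that $\xi^{-1}\in R$, and so its power $\xi$ lies in $R$. The first coordinate then shows that $\zeta\in R$. Evaluating $\phi$ gives
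\[
\delta\omega\in(\xi-1)+2R,\qquad\text{where }\delta=\zeta-\zeta^2.
\]
Here $\delta=1$ if $\zeta=e^{\pi i/3}$, and $\delta=1+i$ if $\zeta=i$. In both cases $\delta$ divides $\xi-1$ in $\Z[\zeta]$. Hence $\omega\in\Z[\zeta]+\rho R$, where $\rho=2/\delta$ is $2$ or $1-i$.

The set $\Z[\zeta]+\rho R$ is a subring of $R$ containing $\omega$, so it equals $R$. Substituting this equality into itself, we get
\[
R=\Z[\zeta]+\rho^2R\subseteq\Z[\zeta]+2R.
\]
Thus $\Z[\zeta]/2\Z[\zeta]$ maps onto $R/2R$, and $2^{\deg\omega}=|R/2R|\le4$. By Lemma \ref{lem:integer}, $\Gamma$ is arithmetic, a contradiction.
\end{proof}

\begin{cor}
\label{cor:normal}
The meridians of $\Gamma$ form one conjugacy class of $G$. Each cusp point is fixed by exactly two meridians, which are mutually inverse. The group $\Gamma$ is the normal closure in $G$ of any meridian, and so $C^+(\Gamma)=N^+(\Gamma)$.
\end{cor}

\begin{proof}
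We have $G=\wG\,G_\infty$, and by Theorem \ref{thm:cusp} the $G_\infty$-conjugates of $A$ are $A^{\pm1}$. So the $G$-conjugates of $A$ are the meridians, and those fixing $\infty$ are $A^{\pm1}$. The rest follows because $G$ is transitive on cusp points and the meridians generate $\Gamma$.
\end{proof}


\section{Symmetries and colorings of $2$-bridge link complements}
\label{sec:sym}

Let $\Pi$ be the subgroup generated by the squares of all meridians. It is normal in $G$ by Corollary \ref{cor:normal}. By \eqref{eq:relation},
\[
\Gamma/\Pi=\langle A,B\mid A^2,\ B^2,\ (AB)^p\rangle
\]
is dihedral of order $2p$. Label its reflections $(BA)^jA$ by $j\in\Z/p$. Conjugation by $g\in G$ acts on the rotation subgroup $\Z/p$ as multiplication by a unit $\theta(g)$. It therefore permutes the labels by an affine map with linear part $\theta(g)$. In particular,
\begin{equation}
\label{eq:affine}
A\colon j\mapsto-j,\qquad B\colon j\mapsto2-j,\qquad S\colon j\mapsto1-j,\qquad J\colon j\mapsto j.
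\end{equation}
The two meridians fixing a cusp point $x$ map to the same reflection. We call its label the \textit{color} $\kappa(x)$; this is the usual Fox coloring. The map $\kappa$ is $G$-equivariant, and $\kappa(\infty)=0$. By \eqref{eq:affine}, every element of $\Z/p$ occurs as a color.

To describe the homomorphism $\theta\colon G\to(\Z/p)^\times$, we need the following part of the classification of symmetries.

\begin{thm}[see {\cite[Proposition 4.1]{ALSS}}]
\label{thm:sym}
The group $N^+(\Gamma)/\Gamma$ of orientation-preserving isometries of $M$ has order $4$ or $8$. If the order is $8$, then $q^2\equiv1\pmod p$, and some element exchanges the upper and lower tunnels.
\end{thm}

\begin{remark}
The proof in \cite{ALSS} quotes the canonical triangulation, but the result is older and does not depend on it. By Corollary \ref{cor:normal}, these isometries preserve meridians, so they are the orientation-preserving symmetries of the pair $(\s^3,K)$. As recalled in \cite[Section 4]{ALSS}, those were computed by Bonahon--Siebenmann from Schubert's uniqueness of $2$-bridge spheres, and by Sakuma \cite{Sa} from the orbifold theorem.
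\end{remark}

\begin{prop}
\label{prop:theta}
The following hold.
\begin{enumerate}
\item[(a)] $\wG=\theta^{-1}(\{\pm1\})$. In particular, $\wG$ is normal in $G$.
\item[(b)] Every $g\in G$ satisfies $\theta(g)\in\{\pm1,\pm q\}$ and $\theta(g)^2=1$.
\item[(c)] Let $T\in G$ be a translation with $\theta(T)=\pm1$. Then $T\in\Gamma$ if $K$ has two components, and $T\in\Gamma\cup S\Gamma$ if $K$ is a knot.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:affine}, $\theta(\wG)=\{\pm1\}$, which gives (a) and (b) if $G=\wG$. Otherwise Theorem \ref{thm:sym} shows that $[G:\wG]=2$, that $q^2\equiv1$, and that some $g\in G$ exchanges the tunnels. The rotation subgroup of $\Gamma/\Pi$ is $\pi_1L(p,q)$, and $g$ induces a homeomorphism of $L(p,q)$ exchanging the two cores. So $\theta(g)=\pm q\ne\pm1$. Hence $G=\wG\cup g\wG$, and (a) and (b) follow.

In (c), we have $T\in\wG$ by (a). Since $T$ commutes with $A$, it fixes the class $[A]\in H_1(\Gamma)$. The cosets $J\Gamma$, $S\Gamma$ and $SJ\Gamma$ send $[A]$ to $-[A]$, $[B]$ and $-[B]$ respectively. For two components, $[A]$ and $[B]$ are a basis of $H_1(\Gamma)\cong\Z^2$. For a knot, $[A]=[B]$ generates $H_1(\Gamma)\cong\Z$. This gives (c).
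\end{proof}


\section{Hidden symmetries of $2$-bridge link complements}
\label{sec:hidden}

Let $\Gamma'$ be a $2$-bridge group commensurable with $\Gamma$. It is non-arithmetic, it has the same cusp points, and $C^+(\Gamma')=G$. All of the above applies to it, and we mark the corresponding objects with primes.

After conjugating the pair $(A',B')$ by an element of $G$, we may assume that $A'$ fixes $\infty$. Write $A'=T_u$, and let $t$ be the fixed point of $B'$. The standard coordinate for $\Gamma'$ is then $(z-t)/u$. The roles of $\Gamma$ and $\Gamma'$ in this setup are symmetric. Put
\[
m=\theta(A')\in(\Z/p)^\times,\qquad m'=\theta'(A)\in(\Z/p')^\times.
\]

\subsection{Comparing the Meridians}

\begin{lemma}
\label{lem:multiplier}
The links $K$ and $K'$ have the same number of components. Either $m=-1$, or else $p=8k$ and $m=q=4k-1$ for some $k\ge1$.
\end{lemma}

\begin{proof}
Since $A'$ fixes the color $\kappa(\infty)=0$, it acts by $j\mapsto mj$. Let $d=\gcd(m-1,p)$. The affine action of $G$ descends to $\Z/d$, where $A'$ acts trivially. So does its normal closure $\Gamma'$. Thus the color modulo $d$ is constant on each $\Gamma'$-orbit of cusp points. It follows that $d$ is at most the number of components of $K'$.

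If $p$ is odd, this gives $d=1$. If $p$ is even, then $m$ is odd, so $d=2$ and $K'$ has two components. By symmetry, the first claim follows.

By Proposition \ref{prop:theta}(b), $p$ divides $(m-1)(m+1)$, so $p/d$ divides $m+1$. If $m\ne-1$, then $d=2$ and $m=p/2-1$. As $m$ is odd, $p=4n$ for some $n$, and $\gcd(2n-2,4n)=2$ forces $n=2k$. Now $m=4k-1\ne\pm1$, so $m=\pm q$ by Proposition \ref{prop:theta}(b). Since $0<q<p/2$, we get $q=4k-1$.
\end{proof}

\begin{lemma}
\label{lem:generic}
If $m=-1$, then $\Gamma'\subseteq\Gamma$.
\end{lemma}

\begin{proof}
By Corollary \ref{cor:normal}, it suffices to show that $A'\in\Gamma$. If this fails, Proposition \ref{prop:theta}(c) shows that $K$ is a knot and $SA'\in\Gamma$.

By Lemma \ref{lem:multiplier}, $K'$ is also a knot, and so $m'=-1$. By Proposition \ref{prop:theta}(a), the normal subgroup $\wG'$ contains $A$, and hence contains $\Gamma$. Since $\wG'/\Gamma'\cong(\Z/2)^2$, the square of every element of $\Gamma$ lies in $\Gamma'$. Because $H_1(\Gamma)\cong\Z$, these squares generate the unique subgroup of index $2$ in $\Gamma$, which is $\Gamma\cap\ker\theta$. But $\theta(SA')=(-1)(-1)=1$. So $SA'\in\Gamma'$, and the torsion-free group $\Gamma'$ contains the involution $S$, a contradiction.
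\end{proof}

\subsection{Twisted Whitehead Links}

It remains to exclude the second alternative of Lemma \ref{lem:multiplier}, in which $K=K(8k,4k-1)$ is a twisted Whitehead link. Let $\Lambda=\{s\in\C: T_s\in G\}\cong\Z^2$, and put $\eta=2/\omega$.

\begin{lemma}
\label{lem:whitehead}
Suppose that $m\ne-1$. Then:
\begin{enumerate}
\item[(a)] $t\in\Lambda$;
\item[(b)] $\eta\in\Lambda$, and any two of $1,u,\eta$ are linearly independent over $\Q$;
\item[(c)] $\Gamma\not\subseteq\Gamma'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The homomorphism $s\mapsto\theta(T_s)$ sends $1$ to $-1$ and $u$ to $m$. So it maps $\Lambda$ onto $\{\pm1,\pm m\}\cong(\Z/2)^2$, and its kernel is $2\Lambda$.

(a) On colors, $A'$ fixes $0$ and $S'$ sends $0$ to $\kappa(t)$. Being affine, both preserve the subgroup of $\Z/p$ generated by $\kappa(t)$. Since $\langle A',S'\rangle$ is transitive on cusp points, $\kappa(t)$ generates $\Z/p$. The involution $J'=T_{2t}J$ fixes the colors $0$ and $\kappa(t)$, so $\theta(J')=1$. Hence $\theta(T_{2t})=1$, which means that $2t\in2\Lambda$.

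(b) We have $iq/p=i/2-i/(8k)$. Its integer part is $i/2-1$ for even $i$, is $(i-1)/2$ for odd $i<4k$, and is $(i-3)/2$ for odd $i>4k$. So, with $v=BAB^{-1}A^{-1}$,
\[
wA^{-1}=(BAB^{-1}A^{-1})^k\,(B^{-1}ABA^{-1})^k=v^kB^{-1}v^{-k}B.
\]
By \eqref{eq:relation} this element commutes with $A$, so it is a translation $T_\lambda$. The parabolic $B^{-1}v=AB^{-1}A^{-1}$ does not fix $0$, so neither does $v$. As $v$ has infinite order, neither does $v^k$. Thus $v^k$ does not commute with $B$, and $\lambda\ne0$.

Now $T_\lambda B^{-1}=v^kB^{-1}v^{-k}$ is parabolic, so its trace $2-\lambda\omega$ is $\pm2$. Hence $\lambda=4/\omega=2\eta$. (This is the familiar calculation for a thrice-punctured sphere; compare \cite{Ad}.) Since $T_\lambda$ is a commutator, $\theta(T_\lambda)=1$, and so $\eta\in\Lambda$.

The element $T_\eta B^{-1}\in G$ has trace $0$, so it is an involution. With $e=\theta(T_\eta)$, it acts on colors by $j\mapsto e(2-j)$, and its square acts by $j\mapsto j+2e-2$. Thus $2e\equiv2\pmod{8k}$, so $e=1$ or $e=4k+1=-m$. If $e=1$, then $T_\eta\in\Gamma$ by Proposition \ref{prop:theta}(c), and $\Gamma$ contains an involution. So $e=-m$. Therefore $1$, $u$ and $\eta$ represent the three nonzero classes of $\Lambda/2\Lambda$, and any two of them are linearly independent.

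(c) We have $\theta(T_\eta A')=-m^2=-1$, so $T_\eta A'\in\Gamma$ by Proposition \ref{prop:theta}(c). If $\Gamma\subseteq\Gamma'$, then $\Gamma'$ contains $T_\eta$ and $B$. It then contains the involution $T_\eta B^{-1}$, which is impossible.
\end{proof}

\subsection{Ruling Out Hidden Symmetries}

\begin{proof}[Proof of Theorem \ref{thm:equal}]
Suppose that $m\ne-1$. By Lemma \ref{lem:whitehead}(c), $\Gamma\not\subseteq\Gamma'$. Lemma \ref{lem:generic}, with the two groups exchanged, then shows that $m'\ne-1$. So Lemma \ref{lem:whitehead}(b) also applies to $\Gamma'$, in its standard coordinate $(z-t)/u$. It gives $2u/\omega'\in\Lambda$.

We compute $\omega'$. Since $T_t\in G$ by Lemma \ref{lem:whitehead}(a), both $T_t^{-1}B'T_t$ and $SA'S$ are meridians of $\Gamma'$ fixing $0$. By Corollary \ref{cor:normal}, they are equal or mutually inverse. They are the maps
\[
z\mapsto\frac{z}{1+(\omega'/u)z}\qquad\text{and}\qquad z\mapsto\frac{z}{1+u\omega z}.
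\]
Hence $\omega'=\pm u^2\omega$, and so $\eta/u=\pm2u/\omega'\in\Lambda$.

By Lemma \ref{lem:whitehead}(b), $\Lambda\subset\Q+\Q u$. Write $\eta/u=r+su$ with $r,s\in\Q$. Then $s\ne0$, since $\eta$ and $u$ are independent. Now
\[
ru+su^2=\eta\in\Q+\Q u,
\]
so $u$ is quadratic over $\Q$ and $\omega=2/\eta\in\Q(u)$. By Lemma \ref{lem:integer}, $\Gamma$ is arithmetic, a contradiction.

Thus $m=-1$, and $\Gamma'\subseteq\Gamma$ by Lemma \ref{lem:generic}. By symmetry, $\Gamma=\Gamma'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Let $g\in C(\Gamma)$, of either orientation. Then $g\Gamma g^{-1}$ is a $2$-bridge group commensurable with $\Gamma$. It equals $\Gamma$ by Theorem \ref{thm:equal}, so $g\in N(\Gamma)$.
\end{proof}


\section{Commensurability of $2$-bridge link complements}
\label{sec:comm}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Let $M$ and $M'$ be hyperbolic $2$-bridge link complements with a common finite cover. After conjugating one of their groups, we may assume that the two groups are commensurable. If one is non-arithmetic, then so is the other, and $M$ and $M'$ are isometric by Theorem \ref{thm:equal}.

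The arithmetic case is handled as in \cite{MiWo}. By Gehring--Maclachlan--Martin \cite{GeMaMa}, there are four arithmetic $2$-bridge links: the figure-eight knot, $6^2_2$, the Whitehead link and $6^2_3$. Their invariant trace fields are $\Q(\sqrt{-3})$, $\Q(\sqrt{-3})$, $\Q(\sqrt{-1})$ and $\Q(\sqrt{-7})$ respectively. For cusped arithmetic manifolds this field is a complete commensurability invariant \cite{MaRe}, so only the first two have a common finite cover.
\end{proof}


\end{document}
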